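# Minimizing Stein's unbiased risk estimate is minimax optimal for empirical Bayes

Claude

*Autonomous unpublished manuscript*

## Abstract

How well can one denoise Gaussian observations with a prior fitted by Stein's unbiased risk estimate (SURE), or equivalently by score matching? Ghosh, Ignatiadis, Koehler and Lee bounded the regret by $(1+M)^6\log^4 n/n$ for priors on $[-M,M]$. We show that their estimator attains the exact minimax rate, which is $(\log n/\log\log n)^2/n$ for fixed $M$. For sub-Gaussian priors it attains $\log^2 n/n$, which matches the lower bound of Polyanskiy and Wu. We then remove the support constraint. A near-minimizer of SURE over all priors, with no tuning or regularization, has minimax in-sample regret simultaneously for bounded priors of every width $1\le M\le n$, for priors with exponential tails, and for priors with a bounded $p$th moment. In the last case the rate is $n^{-p/(p+1)}$, with no logarithmic factor. The main tool is a local Bernstein inequality for the difference of two scores.

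## 1 Introduction

Consider the model
$$\mu_i\overset{\rm iid}{\sim}G_\star,\qquad Z_i\mid\mu_i\overset{\rm ind}{\sim}\mathrm N(\mu_i,1),\qquad i=1,\dots,n,$$
with $G_\star$ unknown. A candidate prior $G$ has marginal density $f_G=G*\varphi$, score $s_G=f_G'/f_G$ and posterior mean $t_G(z)=z+s_G(z)$. Ghosh, Ignatiadis, Koehler and Lee (2025), henceforth GIKL, fit the prior by minimizing
$$\mathrm{SURE}(G)=1+\frac1n\sum_{i=1}^n\{s_G(Z_i)^2+2s_G'(Z_i)\}$$
over the class $\mathcal P(M)$ of priors on $[-M,M]$.

Their main theorem bounds the regret by $C(1+M)^6\log^4n/n$ with probability $1-n^{-2}$. They deduce the rate $\log^7n/n$ for sub-Gaussian priors, and they leave open whether SURE needs regularization under heavy tails. Our contributions are as follows.

- **The optimal form of their theorem.** Theorem 1 gives the minimax expected regret for all $1\le M\le\sqrt{\log n}$. For fixed $M$, its dependence on the confidence level is also optimal.
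- **The sub-Gaussian minimax rate.** Corollary 2 gives regret $\log^2n/n$. To our knowledge, no procedure was known to attain this rate.
- **No assumption on the prior.** Theorem 3 bounds the in-sample regret of unconstrained SURE minimization for every $G_\star$.
- **Simultaneous optimality.** Theorem 4 shows that this one estimator is minimax over four families of classes.

### 1.1 Related work

**Upper bounds.** Jiang and Zhang (2009) proved the rate $\log^5n/n$ for the regularized nonparametric maximum likelihood estimator (NPMLE) under sub-Gaussian priors. Under a $p$th moment condition they obtained $n^{-p/(p+1)}$ times a power of $\log n$.

Chen and Wu (2026) identified the minimax rate $(\log n/\log\log n)^2/n$ for fixed $M$, and proved $\log^3n\,(\log\log n)^2/n$ for the NPMLE under sub-Gaussian priors. Hundrieser and Manole (2026) showed that the support-constrained NPMLE attains the rate for fixed $M$. Their bound for the unconstrained NPMLE is within a factor $(\log\log n)^2$ of optimal. These analyses pass through the Hellinger distance, which ours does not use.

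**Lower bounds.** Polyanskiy and Wu (2021) proved the lower bounds for fixed $M$ and for sub-Gaussian priors. We adapt their Gaussian base prior and Hermite perturbations to growing $M$, and glue copies of the construction to handle wider classes.

**Techniques.** Analytic continuation of the score to a strip comes from GIKL. The use of polynomial approximation and Bernstein inequalities for regret comes from Chen and Wu. The proof of Lemma 5 is a weighted, local form of the classical Plancherel–Pólya argument.

## 2 The setting

Throughout, $n\ge3$ and $L=\log n$. Write $f,s,t_\star$ for the density, score and posterior mean under $G_\star$. Let $P$ be the law of $Z_1$, $P_n$ the empirical measure, and $\|\cdot\|$ the $L^2(P)$ norm. Norms with a subscript are taken in Lebesgue measure. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, are universal unless stated otherwise.

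For a prior $G$, put
$$h=h_G=t_G-t_\star,\qquad g=g_G=h^2+2sh+2h'.$$
Then $\mathrm{SURE}(G)-\mathrm{SURE}(G_\star)=P_ng$. We often use $t_G'(z)=\mathrm{Var}_G(\mu\mid Z=z)\ge0$, that is, $s_G'\ge-1$.

We call a measurable estimator $\hat G$ a **SURE fit** if
$$\mathrm{SURE}(\hat G)\le\mathrm{SURE}(G_\star)+1/n.$$
Any minimizer up to $1/n$ over a class containing $G_\star$ is a SURE fit. In particular, a minimizer up to $1/n$ over *all* priors is a SURE fit for every $G_\star$. A measurable one exists, since $\mathrm{SURE}\ge-1$ and the infimum can be taken over finitely supported priors with rational atoms and weights.

There are two standard notions of regret. The **fresh-sample regret**, used by GIKL, is $\mathrm{Regret}(G_\star,G)=\|h_G\|^2$. The **in-sample regret** of estimates $\hat\mu_1,\dots,\hat\mu_n$ is
$$\mathcal R_n=\frac1n\sum_{i=1}^n\mathbb E(\hat\mu_i-\mu_i)^2-\mathbb E\{t_\star(Z_1)-\mu_1\}^2 .$$
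For $\hat\mu_i=t_{\hat G}(Z_i)$, orthogonality gives $\mathcal R_n=\mathbb E\,P_nh_{\hat G}^2$. An in-sample bound also gives a fresh-sample bound, for the rule that refits after adding the new observation.

## 3 Sharp guarantees for SURE minimization

### 3.1 Bounded and sub-Gaussian priors

For $M\ge1$, define
$$k=\left\lceil M^2+\frac{L}{\log(e+\sqrt L/M)}\right\rceil,\qquad k_1=k+M^2\log^2(ek).$$

**Theorem 1.** *Let $M\ge1$ and $G_\star\in\mathcal P(M)$, and let $\hat G\in\mathcal P(M)$ be a SURE fit. For $0<\delta\le1/2$, with probability at least $1-\delta$,*
$$\mathrm{Regret}(G_\star,\hat G)\le C\,\frac{k^2+k_1\log(1/\delta)}{n}.$$
*In particular, $\mathbb E\,\mathrm{Regret}(G_\star,\hat G)\le Ck^2/n$.*

This improves the bound of GIKL for every $M$. For fixed $M$ we have $k_1\asymp k\asymp L/\log L$. At their confidence level $1-n^{-2}$, the bound is then of order $L^2/(n\log L)$. No estimator does better at that level (Appendix E.1).

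Let $\mathcal T_\alpha(\tau)=\{G:\int e^{|u/\tau|^\alpha}G(du)\le2\}$ and $\mathcal Q_p=\{G:\int|u|^pG(du)\le1\}$.

**Corollary 2.** *If $G_\star\in\mathcal T_2(\tau)$ and $\hat G$ minimizes SURE over $\mathcal P(2\tau\sqrt L)$, then $\mathbb E\,\mathrm{Regret}(G_\star,\hat G)\le C(1+\tau)^4L^2/n$.*

### 3.2 Arbitrary priors

Define
$$\psi(u)=\min\{u,\log^{3/2}(e+u)\},\qquad \Psi=\int\psi(nf(x))\,dx .$$
Since $f\le1$, we have $\psi(nf)\ge f$, and so $\Psi\ge1$.

**Theorem 3.** *For every prior $G_\star$ on $\mathbb R$ and every SURE fit, $\mathcal R_n\le C\Psi/n$.*

**Theorem 4.** *For each class below, every SURE fit has $\mathcal R_n$ at most a constant times the stated rate, uniformly over the class. No estimator has worst-case expected regret of smaller order, in either sense of regret. The constants depend only on $\alpha,\tau,p$.*

| Class | Minimax rate |
|---|---|
| $\mathcal P(M)$, $1\le M\le\sqrt L$ | $\dfrac1n\left(\dfrac{L}{\log(e+\sqrt L/M)}\right)^2$ |
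| $\mathcal P(M)$, $\sqrt L\le M\le n$ | $\dfrac Mn\log^{3/2}(e+n/M)$ |
| $\mathcal T_\alpha(\tau)$, $0<\alpha\le2$ | $L^{3/2+1/\alpha}/n$ |
| $\mathcal Q_p$, $p>0$ | $n^{-p/(p+1)}$ |

Thus, for in-sample regret, SURE needs neither a support bound nor regularization.

These results concern the univariate, homoscedastic model and do not address computation. Without refitting, we claim fresh-sample optimality only for Theorem 1 with $M\lesssim\sqrt L$ and for Corollary 2.

## 4 Proof elements

The function $g$ involves $h'$, so we must control derivatives of $h$ by $h$ itself. Let $\nu_G$ be the posterior under $G$ at $Z=0$, and define the entire functions
$$r_G(z)=\int e^{\theta z}\nu_G(d\theta)=e^{z^2/2}\frac{f_G(z)}{f_G(0)},\qquad W=r_G'r_\star-r_Gr_\star'.$$
Then $t_G=r_G'/r_G$, $h=W/(r_Gr_\star)$ and $|r_G(z)|\le r_G(\operatorname{Re}z)$.

**Lemma 5 (Local Bernstein inequality).** *Let $1/\beta\le Y\le\beta$ and $A\ge0$. Suppose $|t_G|,|t_\star|\le\beta_0\le\beta$ on $[-4Y,4Y]$. Put $w=\sup_{|z|\le3Y}|W(z)|$ and*
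$$\mathcal E=\|h\sqrt f\|_{L^2[-3Y,3Y]}+e^{-A\beta Y}w\sqrt{Yf(0)}.$$
*Then $w\le C\beta e^{6\beta Y}$, and*
$$\|h^{(j)}\sqrt f\|_{L^{4/3}[-Y,Y]}\le C_A\,\beta^jY^{1/4}\mathcal E\qquad(j=0,1,2),\tag{1}$$
$$\|h'\sqrt f\|_{L^2[-Y,Y]}\le C_A\{\beta+\beta_0\log(e\beta Y)\}\mathcal E.\tag{2}$$

The logarithm in (2) is absent from (1). The local frequency of $h$ may have logarithmic peaks, but they are integrable to every power. The sampling noise has a fourth moment, so (1) is enough to control it.

For Theorem 3, we divide the line into cells of length $1/B$, where $B^2$ is a regularized version of $\log(e+nf)$. Each well-populated cell costs $B^2/n$. Where $|s_G|$ is much larger than $B$, Lemma 5 is unavailable. There the monotonicity of $t_G$ forces a large empirical loss on a neighbouring cell, which pays for the missing estimate.

For bounded priors, Lemma 8 confines the oscillation of $h$ to $|x|\lesssim\sqrt k$.

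## Appendix A. Empirical process preliminaries

For a bounded interval $I$ with left endpoint $a$, define
$$N_I(x)=(P_n-P)(f^{-1/2}1_{[a,x]}),\qquad \xi_I=\sqrt{n/|I|}\,\sup_{x\in I}|N_I(x)|.$$

**Lemma 6.** *We have $\mathbb E\xi_I^2\le C$ and $\mathbb E\xi_I^4\le C+C/(n|I|\inf_If)$. For every $C^1$ function $\gamma$,*
$$|(P_n-P)(\gamma f^{-1/2}1_I)|\le\xi_I\sqrt{|I|/n}\int_I\big(|\gamma|/|I|+2|\gamma'|\big).$$

*Proof.* For the last claim, integrate $\gamma\,dN_I$ by parts and use $\sup_I|\gamma|\le\int_I(|\gamma|/|I|+|\gamma'|)$.

For the moments, symmetrize with Rademacher signs $\varepsilon_i$, and apply Lévy's maximal inequality conditionally on the ordered sample. For $p=2,4$ this gives
$$\mathbb E\sup_I|N_I|^p\le2^{p+1}\,\mathbb E\Big|\frac1n\sum_i\varepsilon_i(f^{-1/2}1_I)(Z_i)\Big|^p.$$
Expanding the power finishes the proof. ∎

Suppose $|I|\asymp1/\beta$, and that $|h|,|s|\lesssim\beta$ and $|s'|\lesssim\beta^2$ on $I$. Taking $\gamma=g\sqrt f$ gives
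$$|(P_n-P)(g1_I)|\lesssim\frac{\xi_I}{\sqrt{n\beta}}\int_I(\beta^2|h|+\beta|h'|+|h''|)\sqrt f.\tag{3}$$
The same bound holds for $g_0:=g-h^2/4$.

We also use Theorem 4 of Adamczak (2008), in the following form. Let $\mathcal F$ be a separable class of $P$-centered functions with variances at most $\sigma^2$. Suppose $\max_i\sup_{\phi\in\mathcal F}|\phi(Z_i)|$ has sub-exponential norm at most $b$. Then, with probability at least $1-4e^{-t}$,
$$\sup_{\mathcal F}|P_n\phi|\le2\,\mathbb E\sup_{\mathcal F}|P_n\phi|+C\sigma\sqrt{t/n}+Cbt/n.\tag{4}$$

Finally, $\mathcal M$ denotes the Hardy–Littlewood maximal operator. It is bounded on $L^2$ and $L^3$, and it dominates convolution with the Poisson kernel $\pi_y(a)=y/\{\pi(a^2+y^2)\}$.

## Appendix B. Proof of Lemma 5

If $|t_G|\le\beta$ on $[x-1/\beta,x+1/\beta]$, then $|r_G(x+\zeta)|\le e\,r_G(x)$ for $|\zeta|\le1/\beta$. Schwarz's lemma therefore gives
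$$|r_G(x+\zeta)|\ge r_G(x)/2\qquad\text{for }|\zeta|\le1/(8\beta).\tag{5}$$
The bound on $w$ follows from Cauchy's estimate with radius $1/\beta$, because $|r_G(z)|,|r_\star(z)|\le e^{\beta|z|}$ for $|z|\le4Y$. Assume from now on that $W\not\equiv0$.

**The local frequency.** On the real line, put
$$V=\log(r_Gr_\star)-\tfrac12\log f,\qquad u=|W|e^{-V}1_{[-3Y,3Y]},\qquad\eta=e^{-A\beta Y}we^{-V(0)}.$$
Then $|W|e^{-V}=|h|\sqrt f$ and $e^{-V(0)}=\sqrt{f(0)}$. Since $V'=t_G+t_\star/2+x/2$, the function $V$ is convex, and $|V'|\le4\beta$ on $[-4Y,4Y]$. For $|x|\le Y$, let
$$\Lambda(x)=\beta+\int_{1/\beta}^Y\frac{V'(x+2a)-V'(x-2a)}{a}\,da.$$
The numerator lies between $0$ and $3\beta_0+2a\le5\beta$. Its integral over $|x|\le Y$ is at most $C\beta a$. Its $L^8$ norm is thus at most $C\beta a^{1/8}$, and Minkowski's inequality gives
$$\|\Lambda\|_{L^8[-Y,Y]}\lesssim\beta Y^{1/8},\qquad\sup\Lambda\lesssim\beta+\beta_0\log(e\beta Y).\tag{6}$$

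**A bound off the real axis.** Fix $|x|\le Y$ and put $\rho=1/(16\Lambda(x))$. Let $z=x'+iy$ with $|x'-x|\le\rho$ and $0<y\le\rho$. Let $\omega$ be harmonic measure from $z$ in the upper half-disc with center $x'$ and radius $Y$.

On the diameter, $\omega$ has a density $\omega(a)$ at $x'+a$ that is even in $a$ and at most $\pi_y(a)$. The arc has measure $(4/\pi)\arctan(y/Y)\le2y/Y$. On the arc,
$$\log|W|\le\log\eta+V(x')+(A+8)\beta Y.$$
Let $\tilde u$ equal $u$ on the diameter and $\eta$ on the arc. Subharmonicity of $\log|W|$ gives
$$\log|W(z)|-V(x')\le\int\log\tilde u\,d\omega+2(A+8)\beta y+\int_{-Y}^Y\{V(x'+a)-V(x')\}\omega(a)\,da.$$

In the last integral, the range $|a|\le1/\beta$ contributes at most $4$. For $a\ge1/\beta$, convexity gives
$$0\le V(x'+a)+V(x'-a)-2V(x')\le a\{V'(x+2a)-V'(x-2a)\}.$$
By the evenness of $\omega(a)$, the remaining range contributes at most $y\Lambda(x)\le1$.

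Apply Jensen's inequality to the first integral, then (5), then reflection in the real axis. For $|x'-x|\le\rho$ and $0<|y|\le\rho$ we obtain
$$|h(x'+iy)|\sqrt{f(x)}\le C_A\{(\pi_{|y|}*u)(x')+\eta\}.$$

**Conclusion.** The average of $\pi_y*u$ over $[x-\rho,x+\rho]$ is at most $\pi\cdot(\pi_{\rho+y}*u)(x)\le\pi\,\mathcal Mu(x)$. The area form of Cauchy's estimate therefore gives
$$|h^{(j)}(x)|\sqrt{f(x)}\le C_A\Lambda(x)^j\{\mathcal Mu(x)+\eta\},\qquad j=0,1,2.$$
Since $\|\mathcal Mu+\eta\|_{L^2[-Y,Y]}\lesssim\mathcal E$, both (1) and (2) follow from (6) and Hölder's inequality. ∎

## Appendix C. Proofs for arbitrary priors

### C.1 The local scale

Define
$$v(x)=\mathbb E[(Z-\mu)^2\mid Z=x]=1+s(x)^2+s'(x),$$
$$b=\sqrt{\log(e+nf)},\qquad B(x)=\sup_y\{b(y)-|x-y|/4\}.$$
The function $B$ is $1/4$-Lipschitz and satisfies $1\le b\le B\le\sqrt{\log(e+n)}$.

**Lemma 7.** *We have $s^2\le v\le8B^2+4\log(2/(nf))$, and hence $|(\log(1+nf))'|\le CB$. Moreover, for each $C_1\ge1$,*
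$$\int_{\{nf\ge1\}}B^3+n\int_{\{nf\le C_1B\}}(v+B^2)f\le C(C_1)\,\Psi.$$

*Proof.* Let $\tilde f=f*\varphi$. As in Lemma A.1 of Jiang and Zhang, Jensen's inequality gives
$$e^{v(x)/4}\le\mathbb E[e^{(Z-\mu)^2/4}\mid Z=x]=\sqrt2\,\tilde f(x)/f(x).$$
Also $nf(y)\le\exp\{2B(x)^2+(x-y)^2/8\}$, so $n\tilde f\le(2/\sqrt3)e^{2B^2}$. This proves the pointwise bounds. We treat the integrals on two sets.

*The set $\{B>2\}$.* Given $x$ in this set, choose $y$ with $b(y)-|x-y|/4>\max\{2,B(x)/2\}$. Then $|x-y|<4b(y)$ and $nf(y)\ge e^{b(y)^2}/2$.

Since $s'\ge-1$, on one side of $y$ we have $f(y+a)\ge f(y)e^{-a^2/2}$. So $nf\ge1$ and $b\ge b(y)/2$ on an interval of length $b(y)$ adjacent to $y$. It follows that $B(x)\le40\,\mathcal M(b1_{\{nf\ge1\}})(x)$, and hence $\int_{\{B>2\}}B^3\lesssim\Psi$. Where $nf\le C_1B$, the pointwise bound gives $n(v+B^2)f\le C(C_1)B^3$.

*The set $\{B\le2\}$.* Here $nf\le e^4$, so $B^31_{\{nf\ge1\}}+nB^2f\lesssim\psi(nf)$. Also $vf\le4\sqrt2\,\tilde f$. The condition $B(x)\le2$ forces $|x-y|\ge4(b(y)-2)$ for every $y$. By Fubini's theorem,
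$$\int_{\{B\le2\}}n\tilde f\le\int nf(y)\,e^{-8(b(y)-2)_+^2}\,dy\lesssim\int\min\{nf,1\}\le\Psi.\qquad∎$$

### C.2 Proof of Theorem 3

**Step 1: cells.** Partition $\mathbb R$ into intervals $I$, called cells, with $\int_IB=1$. Each has length at most $1$, and $B\asymp1/|I|$ on $I$ and on its two neighbours on either side.

Call a cell *dense* if $nf\ge B$ on it. Call it *rich* if it and its two neighbours on either side are dense, and *poor* otherwise. Lemma 7 has two consequences.

- On a dense cell, $v\le11B^2$, $|s|\le4B$ and $|s'|\le12B^2$. The density $f$ varies by a bounded factor there, and $nP(I)\ge1$. In particular there are finitely many dense cells.
- On a poor cell, $nf\le CB$.

Let $\xi(x)=\xi_I$ on each dense cell $I$, and $\xi=0$ elsewhere. Define
$$X_S=\int_SB^3\xi^4,\qquad T_0=\int_{\rm poor}B^2f,\qquad\Xi_0=T_0+P_n(v1_{\rm poor}).$$
Lemmas 6 and 7 give $\mathbb EX_{\mathbb R}\lesssim\Psi$ and $\mathbb E\,\Xi_0\lesssim\Psi/n$. Lemma 6 with $\gamma=\sqrt f$ also shows that, on dense cells,
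$$|P_n(I)-P(I)|\le P(I)/2+C\xi_I^2/n.\tag{7}$$

**Step 2: a lower bound on the empirical loss.** Fix any prior $G$, and a constant $K\ge8$ to be chosen. Call a rich cell *good* if $|s_G|\le KB$ on it and on its two adjacent cells, and *bad* otherwise. Let $\Gamma$ be the union of the good cells, and put
$$T=\int_{\rm bad}B^2f,\qquad\Delta^2=T+\int_\Gamma h^2f,\qquad D=\frac1n\int_{\Gamma^c}B^3\xi^2.$$

Since $s_G'\ge-1$, we have $g\ge s_G^2+s^2-2v$. Hence, everywhere,
$$g_0=g-h^2/4\ge s_G^2/2-2v.$$

For a bad cell $I$, choose $x_0$ in $I$ or an adjacent cell with $|s_G(x_0)|>KB(x_0)$. If $s_G(x_0)>0$, let $I'$ be the cell just to the right of the one containing $x_0$. Otherwise take the cell just to the left. Then $I'$ is dense and not good. Because $s_G'\ge-1$, on $I'$ we have
$$|s_G|\ge KB(x_0)-2\ge KB/2.$$
Each $I'$ arises from at most five bad cells, and $\int_{I'}B^2f\asymp\int_IB^2f$. Using (7), we obtain
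$$P_n(g_01_{\Gamma^c})\ge(cK^2-C)T-CK^2D-2P_n(v1_{\rm poor}).$$

On each maximal interval $[a_1,a_2]$ of $\Gamma$, integration by parts gives
$$P(g_01_{[a_1,a_2]})=\frac34\int_{a_1}^{a_2}h^2f+2\big[hf\big]_{a_1}^{a_2}.$$
Each boundary term is at most $CK\int_{I''}B^2f$ in absolute value, where $I''$ is the adjacent cell. That cell is dense, and it is either bad or poor. So the boundary terms total at most $CK(T+T_0)$.

The constants $c,C$ in this step do not depend on $K$. Fix $K$ so large that the net coefficient of $T$ is at least $1$. Absorbing $K$ into the constants, we conclude that
$$P_ng\ge\tfrac14P_nh^2+\tfrac34\Delta^2-|(P_n-P)(g_01_\Gamma)|-C(\Xi_0+D).\tag{8}$$

**Step 3: the fluctuation on good cells.** We claim that, for every union $S$ of good cells,
$$|(P_n-P)(g_01_S)|\lesssim n^{-1/2}(\Psi X_S)^{1/4}(\Delta^2+\Psi/n)^{1/2}.\tag{9}$$

Enlarge each maximal interval of $\Gamma$ by one cell at each end. On an enlarged interval, $|s_G|\le KB$ and $|s|\le4B$. Let $d(x)$ be the distance to its endpoints, and put $Y(x)=\min\{d(x),B(x)\}/20$. This function is $1/20$-Lipschitz, and $Y\ge1/(40B)$ on the original interval.

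By Vitali's lemma, we can cover the original interval by intervals $J_j=[x_j-Y_j,x_j+Y_j]$ whose concentric fifths are disjoint. Here $x_j$ lies in the original interval and $Y_j=Y(x_j)$. The fourfold dilates of the $J_j$ lie in the enlarged interval, and they have bounded overlap because $Y$ is Lipschitz. Let $j$ run over all these covers, and write $B_j=B(x_j)$ and $d_j=d(x_j)$.

Translate $x_j$ to the origin and apply Lemma 5 with $\beta=\beta_0=CB_j$, using its bound on $w$. For any fixed $A'$, a large enough $A$ gives
$$\mathcal E_j^2\lesssim\int_{x_j-3Y_j}^{x_j+3Y_j}h^2f+Y_jB_j^2f(x_j)e^{-A'B_j\min(d_j,B_j)}.$$
Take $A'=10$. The integrals sum to at most $C(\Delta^2+T_0)$, since $|h|\lesssim B$ on the added cells. For the second terms there are two cases.

- If $d_j\ge B_j$, use $f\le e^{B^2}/n$. These terms sum to at most $Cn^{-1}\sum_jY_jB_j^2\lesssim\Psi/n$.
- If $d_j<B_j$, let $a$ be the nearest endpoint of the enlarged interval. Then $3/4\le B(a)/B_j\le5/4$ and $f(x_j)\le f(a)e^{5B_jd_j}$. By disjointness, the terms attached to $a$ sum to at most
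$$CB(a)^2f(a)\int_0^\infty e^{-B(a)y}\,dy=CB(a)f(a).$$
Over all endpoints this is at most $C(T+T_0)$.

Thus $\sum_j\mathcal E_j^2\lesssim\Delta^2+\Psi/n$. By (3), (1) and Hölder's inequality,
$$|(P_n-P)(g_01_S)|\lesssim n^{-1/2}\sum_j(B_j^3Y_j)^{1/4}\Big(B_j^3\int_{J_j\cap S}\xi^4\Big)^{1/4}\mathcal E_j.$$
Since $\sum_jB_j^3Y_j\lesssim\Psi$, a second use of Hölder's inequality proves (9).

**Step 4: putting everything together.** The Cauchy–Schwarz inequality gives $D\lesssim\sqrt{\Psi X_{\mathbb R}}/n$. Combine (8) and (9) with Young's inequality. Every $G$ with $P_ng\le1/n$ then satisfies
$$P_nh^2+\Delta^2\le C\,\Xi,\qquad\Xi:=\Xi_0+\frac{\Psi+\sqrt{\Psi X_{\mathbb R}}}{n}.\tag{10}$$
The variable $\Xi$ does not depend on $G$, and $\mathbb E\,\Xi\lesssim\Psi/n$. ∎

### C.3 Upper bounds in the last three rows of Theorem 4

For $\lambda\ge1$, we have $\psi(u)\lesssim(1+u/\lambda)\log^{3/2}(e+\lambda)$. Taking $\lambda=1+n/R$ gives, for any $R>0$,
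$$\Psi\lesssim R\log^{3/2}(e+n/R)+nP(|Z|>R).$$
Use $R=M+2\sqrt L$ for $\mathcal P(M)$, and $R=\tau(2L)^{1/\alpha}+2\sqrt L$ for $\mathcal T_\alpha(\tau)$.

For $\mathcal Q_p$, let $R=n^{1/(p+1)}$ and $\vartheta=1/(2p+2)$. Since $\psi(u)\le C_pu^\vartheta$ and $\mathbb E(1+|Z|)^p\le C_p$, Hölder's inequality gives
$$\Psi\le C_p\int_{-R}^R(nf)^\vartheta+C_pnR^{-p}\le C_pn^\vartheta R^{1-(p+1)\vartheta}+C_pR\le C_pR.\qquad∎$$

## Appendix D. Proofs for bounded priors

Here $G_\star\in\mathcal P(M)$. Thus $|t_\star|\le M$, $|s'|\le1+M^2$ and $f(x)\ge\varphi(|x|+M)$, while $f(x)\le\varphi(|x|-M)$ for $|x|\ge M$. Put $\kappa=\sqrt L/M$. The definition of $k$ gives
$$M^2\le k,\qquad M\sqrt L\lesssim k,\qquad ML^{3/2}\lesssim k^2,\qquad(M^2/k)^k\le e^{Ck}/n.\tag{11}$$
For the last bound, note that $k/M^2\ge\max\{1,\kappa^2/\log(e+\kappa)\}\ge c(e+\kappa)$ and $(e+\kappa)^k\ge n$.

### D.1 The structure of the numerator

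**Lemma 8.** *Let $G$ be any prior with $|t_G|\le2M$ on $J=[-2\sqrt k,2\sqrt k]$, and let $\epsilon\ge\|h1_J\|+1/n$. Then $W=W_0+W_+-W_-$, where*
$$|W_0(z)|\le\epsilon\,e^{Ck+5\sqrt k|z|}\qquad(z\in\mathbb C).$$
*The functions $W_+$ and $W_-$ are Laplace transforms of positive measures on $[0,\infty)$ and $(-\infty,0]$ respectively, with $W_\pm(0)\le\epsilon e^{Ck}$. They vanish if $G\in\mathcal P(M)$.*

*Proof.* Let $F=r_G-r_\star$. On $J$ we have $r_G,r_\star\le e^{4k}$, $f\ge e^{-Ck}$ and $\log(r_G/r_\star)(x)=\int_0^xh$. Hence $|F|\le\epsilon e^{Ck}$ on $J$.

Take the central difference of order $2k$ with step $1/\sqrt k$, at $x=\pm\sqrt k$. It uses only points of $J$, so its value on $F$ is at most $4^k\epsilon e^{Ck}$ in absolute value. It multiplies $e^{\theta x}$ by
$$\big\{2\sinh\big(\theta/(2\sqrt k)\big)\big\}^{2k}\ge(\theta^2/k)^k.$$
By (11), its value on $r_\star$ is at most $(4M^2/k)^ke^{k}\le e^{Ck}/n$. Therefore
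$$\int(\theta^2/k)^ke^{\sqrt k|\theta|}\,(\nu_G+\nu_\star)(d\theta)\le\epsilon e^{Ck}.\tag{12}$$

Let $F_0(z)=\int_{|\theta|\le\sqrt k}e^{\theta z}(\nu_G-\nu_\star)(d\theta)$, and let $Q$ be its Taylor polynomial of degree $2k-1$. By (12), $|F_0|\le\epsilon e^{Ck}$ on $[-\sqrt k,\sqrt k]$, and
$$|F_0(z)-Q(z)|\le\frac{(\sqrt k|z|)^{2k}}{(2k)!}e^{\sqrt k|z|}\epsilon e^{Ck}\le\epsilon e^{Ck+2\sqrt k|z|}.$$
So $|Q|\le\epsilon e^{Ck}$ on $[-\sqrt k,\sqrt k]$. The Bernstein–Walsh growth inequality then gives $|Q(z)|\le(1+2|z|/\sqrt k)^{2k}\epsilon e^{Ck}$. Hence $|F_0(z)|\le\epsilon e^{Ck+4\sqrt k|z|}$, and $W_0=F_0'r_\star-F_0r_\star'$ obeys the stated bound.

The remaining terms are
$$W_\pm(z)=\int_{\pm\theta>\sqrt k}\int|\theta-\theta'|\,e^{(\theta+\theta')z}\,\nu_\star(d\theta')\,\nu_G(d\theta).$$
Their properties follow from $|\theta'|\le M\le\sqrt k$ and (12). ∎

Set $Y=A_0\sqrt k$, with $A_0$ a large universal constant. We record two consequences of Lemma 8, for priors $G$ with
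$$|t_G|\le2M\text{ on }[-4Y,4Y],\qquad\epsilon\ge\|h1_{[-4Y,4Y]}\|+1/n.$$

**The outer region.** Let $q=h\sqrt f$. By (5), $\sqrt f$ extends analytically to $|\operatorname{Im}z|\le1/(16M)$. Also $|f(x+iy)|\le e^{y^2/2}f(x)$.

For $z=x+iy$ with $x\ge0$, positivity gives $|W_-(z)|\le W_-(0)$ and
$$|W_+(z)|\le W_+(x)\le|W(x)|+|W_0(x)|+W_-(0).$$
The case $x\le0$ is symmetric.

Now suppose $|x|\ge Y-1$, $|y|\le1/(16M)$, and $|t_G|\le2M$ between $0$ and $x$ and on $[x-1,x+1]$. Divide by $r_Gr_\star$, using (5) and $r_G(x)r_\star(x)\ge e^{-3M|x|}$. For $A_0$ large, the Gaussian decay of $f$ gives
$$|q(x+iy)|\lesssim|q(x)|+\epsilon e^{-x^2/6}.\tag{13}$$
The term $|q(x)|$ is absent if $G\in\mathcal P(M)$. We will use (13) through the identities
$$g\sqrt f=hq+sq+2q',\qquad(hq)'=2hq'-\tfrac12shq.\tag{14}$$
For $g_0$, the term $hq$ in the first identity has coefficient $3/4$.

**The central region.** For $|z|\le3Y$, positivity gives $|W_+(z)|\le Y^{-1}\int_{3Y}^{4Y}W_+$, and likewise for $W_-$. On $[-4Y,4Y]$ we have $|W|\le e^{Ck}|h|\sqrt f$. Together with Lemma 8, this gives $w\le\epsilon e^{Ck}$.

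Apply Lemma 5 with $\beta=Y$, $\beta_0=2M$ and $A$ a large constant. Then $\mathcal E\le2\epsilon$.

Split $[-Y,Y]$ into $O(k)$ equal intervals of length $\asymp1/Y$. On each, $f$ varies by a bounded factor. Let $S_c$ be the union of those with $nP(I)\ge1$, for which $\mathbb E\xi_I^4\le C$. By (3), (1) and Hölder's inequality,
$$|(P_n-P)(g1_{S_c})|\le\epsilon\,\Xi_c,\qquad\mathbb E\,\Xi_c^2\lesssim Y^4/n\lesssim k^2/n.\tag{15}$$
Here $\Xi_c=Cn^{-1/2}Y^{7/4}(\sum_{I\subset S_c}|I|\xi_I^4)^{1/4}$ does not depend on $G$. The same bound holds for $g_0$.

### D.2 Proofs of Theorem 1 and Corollary 2

Let $G\in\mathcal P(M)$ and $\epsilon=\|h\|+1/n$. Then $|h|\le2M$ and $|h'|\le M^2$, and integration by parts gives $Pg=\|h\|^2$.

On $[-Y,Y]\setminus S_c$ we have $|g|\lesssim k$, and this set has probability $O(k/n)$. For $|x|\ge Y$, combine (13), Cauchy's estimate and (14). The function $\gamma=g\sqrt f$ then satisfies $|\gamma|+|\gamma'|\lesssim\epsilon e^{-x^2/8}$. Apply Lemma 6 to the unit intervals of this region and add (15). We obtain, simultaneously for all $G\in\mathcal P(M)$,
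$$|(P_n-P)g|\le\epsilon\,\Xi'+\Xi'',\qquad\mathbb E\,\Xi'\lesssim k/\sqrt n,\qquad\mathbb E\,\Xi''\lesssim k^2/n.$$
By (2) and the same outer bound, $Pg^2\lesssim k_1\epsilon^2$.

Let $t=\log(4/\delta)$ and $\varrho^2=(k^2+k_1t)/n$, and put
$$H=\sup_{G\in\mathcal P(M)}\frac{|(P_n-P)g_G|}{\|h_G\|+\varrho}.$$
The normalized class is separable, by weak continuity in $G$. Its variances are $O(k_1)$, and $\mathbb EH\lesssim\varrho$. Since $|g(z)|\lesssim M^2+M|z|$, the envelope constant in (4) is $O((M^2+M\sqrt L)/\varrho)=O(k/\varrho)$. So, with probability at least $1-\delta$,
$$H\lesssim\varrho+\sqrt{k_1t/n}+kt/(n\varrho)\lesssim\varrho.$$
A SURE fit satisfies $\|h\|^2\le H(\|h\|+\varrho)+1/n$, and hence $\|h\|^2\lesssim\varrho^2$. Integrating the tail and using $k_1\lesssim k^2$ gives the bound in expectation. ∎

For Corollary 2, let $M_n=2\tau\sqrt L$, and let $G_{\star,n}$ be $G_\star$ conditioned on $[-M_n,M_n]$. The proof of the sub-Gaussian corollary of GIKL shows that $\max_i|\mu_i|\le M_n$ with probability at least $1-n^{-2}$. It also shows that
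$$\mathrm{Regret}(G_\star,G)\le\mathrm{Regret}(G_{\star,n},G)+4M_n^2n^{-3}\qquad\text{for all }G\in\mathcal P(M_n).$$
Conditionally on that event, apply Theorem 1 to $G_{\star,n}$ with $M=\max\{1,M_n\}$, for which $k\lesssim(1+\tau)^2L$. Off the event, use $\mathrm{Regret}(G_{\star,n},\hat G)\le4M_n^2$. ∎

### D.3 Upper bound in the first row of Theorem 4

The fit is now unconstrained. By Appendix C.3, $\Psi\lesssim L^2$. This settles the case $\kappa\le\kappa_0$ for any fixed $\kappa_0$. Assume therefore that $\kappa>\kappa_0$, with $\kappa_0$ large. Since $M\ge1$, this makes $n$ large. It also ensures $4Y\le\sqrt L$.

**The marginal density.** On $|x|\le\sqrt L$ we have $nf\ge n^{1/3}$. Beyond this range, $\log f$ decreases in $|x|$ at rate at least $\sqrt L/2$. Hence $\{nf\ge1\}=[x_-,x_+]$, with $1.3\sqrt L\le|x_\pm|\le1.5\sqrt L$.

Put $\mathcal K_j=[x_-+j,\,x_+-j]$. Then $B\asymp\sqrt L$ on $\mathcal K_0$, and $nf\ge e^{\sqrt L/2}$ on $\mathcal K_1$. Poor cells lie in $\{nf\le C\sqrt L\}$, so they avoid $\mathcal K_1$. Since $v\le(|x|+M)^2$, integration gives $\mathbb E\,\Xi_0\lesssim L^{3/2}/n$.

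Let $\mathcal K$ be the union of the cells meeting $\mathcal K_6$, and let $S_0$ be the union of the dense cells outside $\mathcal K$. These sets are deterministic, $|S_0|\le12$, and $\mathbb EX_{S_0}\lesssim L^{3/2}$.

**A preliminary localization.** Let $\Omega=\{\Xi\le L^5/n\}$. Markov's inequality gives $\mathbb P(\Omega^c)\lesssim L^{-3}$. By (10) and the Cauchy–Schwarz inequality,
$$\mathbb E[1_{\Omega^c}P_nh^2]\lesssim\mathbb E\,\Xi_0+(L^2/n)\,\mathbb P(\Omega^c)^{1/2}\lesssim L^{3/2}/n.$$

On $\Omega$, (10) gives $\Delta^2\lesssim L^5/n$. Every cell meeting $\mathcal K_2$ is rich. If one were bad, it would contribute at least $e^{\sqrt L/2}/n$ to $T$. So all of them are good, and
$$\Big(\int_{\mathcal K_2}|h|\Big)^2\le|\mathcal K_2|\,n\,e^{-\sqrt L/2}\Delta^2\le1.$$
Since $t_G$ is nondecreasing, $\int_{x-1}^xt_G\le t_G(x)\le\int_x^{x+1}t_G$. Thus $|t_G|\le M+1\le2M$ on $\mathcal K_3$. Appendix D.1 therefore applies on $\Omega$, with $\epsilon=\Delta+1/n$.

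**The fluctuation in (8).** Split $\Gamma$ into three parts.

1. The interval $[-Y,Y]$ equals $S_c$, so (15) applies to it.

2. On $\mathcal K\setminus[-Y,Y]$, let $u=|q|1_{\mathcal K_4}+\epsilon e^{-x^2/6}$, so that $\|u\|_2\lesssim\epsilon$. By (13) and the area form of Cauchy's estimate, $|q^{(j)}|\lesssim M^j\mathcal Mu$ for $j\le2$. By (14), the function $\gamma=g_0\sqrt f$ satisfies $M|\gamma|+|\gamma'|\lesssim M\sqrt L\,\mathcal Mu$. Apply Lemma 6 on intervals $I$ of length $\asymp1/M$. This part contributes at most $\epsilon\,\Xi_m$, where
$$\Xi_m^2=\frac{CML}{n}\sum_I|I|\xi_I^2,\qquad\mathbb E\,\Xi_m^2\lesssim\frac{ML^{3/2}}n\lesssim\frac{k^2}n.$$

3. The remainder $\Gamma\setminus\mathcal K$ lies in $S_0$. So (9) applies to it with $X_{S_0}$ in place of $X_S$.

On $\Omega$ we also have $D\le n^{-1}\int_{S_0}B^3\xi^2$. Insert these bounds in (8) and absorb $\Delta$ by Young's inequality. On $\Omega$,
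$$P_nh^2\lesssim\Xi_c^2+\Xi_m^2+\Xi_0+\frac1n\Big\{1+\int_{S_0}B^3\xi^2+(\Psi X_{S_0})^{1/2}+\Psi^{3/4}X_{S_0}^{1/4}\Big\}.$$
The right side has expectation at most $C(k^2+L^{15/8})/n$. This is $O(k^2/n)$, because $k\gtrsim L/\log L$. Finally, $k\asymp L/\log(e+\kappa)$ for $M\le\sqrt L$. ∎

## Appendix E. Lower bounds

We bound the average fresh-sample regret under a distribution on priors, for arbitrary rules. This also bounds the in-sample regret, because $\hat\mu_i$ is a rule trained on the other $n-1$ observations and evaluated at $Z_i$. We may assume $n$ is large, since two point masses give a positive bound for each fixed $n$.

### E.1 The range $1\le M\le\sqrt L$

Put
$$\sigma=\frac{M}{10\sqrt L},\qquad\bar\sigma^2=1+\sigma^2,\qquad\lambda=\frac\sigma{\bar\sigma},\qquad d=\Big\lfloor\frac{c_0L}{\log(1/\lambda)}\Big\rfloor\asymp k.$$
Let $H_j$ be the orthonormal Hermite polynomials, so that $H_j'=\sqrt jH_{j-1}$. Cauchy's estimate for their generating function gives $|H_j(u)|\le e^{|u|\sqrt d+d/2}$ for $j\le d$. For $c_0$ small and $j\le d$, we therefore have
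$$\lambda^{-j}\le n^{1/100},\qquad\sup_{|u|\le10\sqrt L}|H_j(u)|\le n^{1/100},\qquad\int_{|u|>2\sqrt L}H_j^2\varphi\le\frac1n.$$

For $n^{-1}\le\eta\le n^{-1/3}$ and $a\in\{0,\eta\}^d$, define
$$q_a(\theta)=\sum_{j=1}^da_j\lambda^{-j}H_j(\theta/\sigma),\qquad p_a(z)=\sum_{j=1}^da_jH_j(z/\bar\sigma).$$
Then $q_a=o(1)$ uniformly on $[-M,M]$. Let $G_a$ be proportional to $(1+q_a)1_{[-M,M]}\,\mathrm N(0,\sigma^2)$, with marginal density $f_a$ and score $s_a$. Let $\phi$ be the $\mathrm N(0,\bar\sigma^2)$ density.

Without the truncation, Mehler's formula would give the marginal $\phi(1+p_a)$. By the Cauchy–Schwarz inequality, the truncation changes the total mass, the marginal and its derivative by $O(n^{-25})$. So on $|z|\le3\sqrt L$, uniformly,
$$f_a=\phi\{1+p_a+O(n^{-20})\}\ge\phi/2,\qquad s_a=-z/\bar\sigma^2+p_a'+o(\eta).$$
Here we used $|p_a|+|p_a'|\le\eta n^{1/50}$. Also $f_a\le2\phi$ everywhere.

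Orthonormality and the tail bound on $H_j$ now give, for $a\ne a'$,
$$\int(\sqrt{f_a}-\sqrt{f_{a'}})^2\lesssim|a-a'|^2+n^{-4},\qquad\int_{|z|\le3\sqrt L}(s_a-s_{a'})^2\phi\gtrsim\sum_jj(a_j-a_j')^2.$$
Take $\eta=c/\sqrt n$. Assouad's lemma shows that the regret, averaged over uniform $a$, is at least $c'd^2/n$. This proves the first row of Theorem 4.

Since $G_a\le2\,\mathrm N(0,\sigma^2)$, the choice $M=c_\tau\sqrt L$ puts every $G_a$ in $\mathcal T_2(\tau)$. This recovers the sub-Gaussian bound of Polyanskiy and Wu.

For the dependence on confidence, let $e^{-n^{1/3}}\le\delta\le1/10$ and $\eta^2=c\log(1/\delta)/n$. Compare $a=0$ with $a=(0,\dots,0,\eta)$. The two errors of any test sum to at least $\frac12\exp(-Cn\eta^2-Cn^{-3})>2\delta$. So under one of these priors, any rule has regret at least $c'k\log(1/\delta)/n$ with probability exceeding $\delta$. Together with the first row, this matches Theorem 1 for fixed $M$.

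### E.2 Wider classes

**Lemma 9.** *There is a universal $m_0$ such that the following holds. Let $M\ge40\sqrt L$, and let $m$ be an integer with $m_0\le m\le n/M$. Consider priors on $\{0\}\cup[M/2,M]$ with mass at most $Mm/n$ away from $0$. Their minimax regret is at least $cM\log^{3/2}m/n$.*

*Proof.* Let $\ell=\sqrt{\log m}$ and $N=\lfloor M/(40\ell)\rfloor\ge1$. Place $N$ disjoint intervals of length $20\ell$ in $[M/2,M]$. At the center of each, independently, put a random prior from Appendix E.1 with sample size $m$ and half-width $\ell$. Give each of these blocks weight $p_0=m/(2n)$, and put the remaining mass at $0$.

Reveal which block produced each training observation. A given block has at most $m$ observations with probability at least $1/2$. So every rule has average regret at least $c\ell^4/m$ against that block's own Bayes rule. Its average risk therefore exceeds the weighted sum of the blocks' Bayes risks by at least $cNp_0\ell^4/m$.

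It remains to compare this weighted sum with the Bayes risk of the mixture. Consider the rule that applies each block's Bayes rule on that block's interval, returns $0$ for $|z|<M/4$, and returns $z$ elsewhere.

This rule agrees with the correct component's rule unless the noise exceeds $9\ell$ (for a block) or $10\sqrt L$ (for the atom at $0$). In those cases its error is at most a constant times the noise. So the mixture's Bayes risk exceeds the weighted sum by at most $CNp_0m^{-10}+Cn^{-10}$. For $m_0$ large, this is at most half of $cNp_0\ell^4/m$. Finally, $Np_0\ell^4/m\asymp M\ell^3/n$. ∎

The remaining lower bounds in Theorem 4 follow by choosing $M$ and $m$.

- For $\mathcal P(M)$ with $40\sqrt L\le M\le n/m_0$, take $m=\lfloor n/M\rfloor$. The ranges $\sqrt L\le M\le40\sqrt L$ and $n/m_0\le M\le n$ follow from the cases already proved, by monotonicity in $M$.
- For $\mathcal T_\alpha(\tau)$ with $\alpha<2$, take $M=\tau(L/4)^{1/\alpha}$ and $m=\lfloor\sqrt n\rfloor$. The exponential moment is at most $1+Mn^{-1/4}\le2$.
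- For $\mathcal Q_p$, take $m=m_0$ and $M=(n/m_0)^{1/(p+1)}$. The $p$th moment is at most $M^{p+1}m_0/n=1$. ∎
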